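\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{bigcor}[bigthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\dv}{div}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}

\title[Anti-Canonical Non-Vanishing via Logarithmic Forms]
{Anti-Canonical Non-Vanishing \\ via Logarithmic Forms}
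\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
M\"uller showed that a semiample anti-log canonical divisor on a sub-log
canonical pair has a multiple with a non-zero section invariant under any given
commutative linear algebraic group. We derive this from one local computation
with logarithmic forms. As a result we obtain shorter proofs of his
non-vanishing theorems for klt pairs with $-(K_X+\Delta)$ nef, including the
case of threefolds.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\noindent
Consider a projective klt pair $(X,\Delta)$ for which $-(K_X+\Delta)$ is nef.
The anti-canonical counterpart of the Non-Vanishing conjecture asks whether
\[
  H^0\big(X,\OO_X(-m(K_X+\Delta))\big)\neq 0
\]
for some $m\geq1$. For smooth rationally connected threefolds with $\Delta=0$
this goes back to Bauer and Peternell \cite{BP04}. Lazi\'c, Matsumura, Peternell,
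Tsakanikas and Xie \cite{LMPTX23} answered the question for all threefold pairs
up to numerical equivalence. The following two results of M\"uller \cite{Mul23}
provide actual sections.

\begin{bigthm}\label{thmA}
Suppose that $(X,\Delta)$ is a projective klt pair, that $-(K_X+\Delta)$ is nef,
and that $-(K_{F_0}+\Delta|_{F_0})$ is semiample for a general fibre $F_0$ of the
MRC-fibration of $X$. Then $\kappa(X,-(K_X+\Delta))\geq0$.
\end{bigthm}

\begin{bigcor}\label{corB}
Every three-dimensional projective klt pair $(X,\Delta)$ with $-(K_X+\Delta)$ nef
satisfies $\kappa(X,-(K_X+\Delta))\geq0$.
\end{bigcor}

The structure theory of \cite{MW21} and \cite{GGK19} turns both statements into
the problem of finding invariant sections on a fibre. The core of \cite{Mul23}
is the solution of that problem:

\begin{bigthm}[Equivariant Non-Vanishing]\label{thmC}
Suppose that $(X,D)$ is a projective sub-log canonical pair with $-(K_X+D)$
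semiample. If $H\subseteq\Aut(X,D)$ is a linear algebraic subgroup whose identity
component is commutative, then
\[
  H^0\big(X,\OO_X(-m(K_X+D))\big)^H\neq0
\]
for some $m\geq1$ with $m(K_X+D)$ Cartier.
\end{bigthm}

In \cite{Mul23} the group $H$ itself is commutative; the form above costs nothing
extra. The aim of this note is to give a short and elementary proof of
Theorem~\ref{thmC}. All of the geometry is in Lemma~\ref{lem:key}.

We also deduce Theorem~\ref{thmA} and Corollary~\ref{corB} in full. For this we
quote the same results of \cite{MW21}, \cite{GGK19} and \cite{LMPTX23} as
M\"uller does, and we make no attempt to simplify those. On the other hand, two
direct arguments on surfaces replace his appeals to the finite generation of Cox
rings \cite{HS10} and to numerical non-vanishing for generalised pairs
\cite{HL20}. No result of \cite{Mul23} is assumed.

Let us mention that for smooth $X$ and $\Delta=0$ the recent preprints
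\cite{OAI26a,OAI26b} obtain non-vanishing whenever $-K_X$ has a smooth
semipositive metric. In the same setting, \cite{OAI26b} finds torus-invariant
sections if $\chi(X,\OO_X)\neq0$, by means of an equivariant index theorem,
positivity of direct images and Nadel vanishing. These statements do not cover
the pairs considered here, and we do not use them.

\subsection{Overview of the proof of Theorem C}

The essential case is that of a torus. The proof in \cite{Mul23}, whose smooth
Fano case is credited there to Wi\'sniewski, passes to an equivariant resolution
and computes the weights at the fixed points with Luna's slice theorem. It then
uses the local structure of moment polytopes of ample bundles, reaches the
semiample case by perturbation, and compares moment polytopes with polytopes of
sections.

None of these steps is needed below. By linear programming duality, it is enough
to show that no one-parameter subgroup $\lambda$ sends every section $s$ of
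$-m(K_X+D)$ to zero as $t\to0$. We look at the pluricanonical form $1/s$ instead.
Near a point where $s$ does not vanish, sub-log canonicity says that on a log
resolution $1/s$ is a regular multiple of
$(d\log z_1\wedge\dots\wedge d\log z_n)^m$. Pulling back by $\lambda(t)$ turns
each $z_j$ into a unit times a power of $t$, and for fixed $t$ the operator
$d\log$ kills that power. So $\lambda(t)^*(1/s)$ stays bounded, and
$\lambda(t)^*s$ cannot tend to zero.

The ingredients are familiar. Testing on one-parameter subgroups is the idea of
the Hilbert--Mumford criterion \cite{MFK94}, and the local computation is the
usual one showing that logarithmic forms pull back to logarithmic forms, cf.\
\cite[Chapter 11]{Iit82}. That log canonicity controls the sign of a weight is
known from the stability of hypersurfaces \cite{Hac04,KL04} and from
K-stability, see \cite[Theorem 4.1]{OS15} and \cite[Section 2.2]{Li18}. Our
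contribution is the observation that this principle proves Theorem~\ref{thmC}
directly. The reduction in Section~\ref{sec:reduction}, and the construction of
the invariant section as a monomial in eigenvectors, follow \cite{Mul23}.

\subsection{Conventions}\label{subsec:conv}

All varieties are complex. In a \emph{pair} $(X,D)$, the variety $X$ is normal
and $D$ is a $\Q$-divisor, possibly with negative coefficients, such that $K_X+D$
is $\Q$-Cartier. Given a log resolution $f\colon\hat X\to X$, we write
$K_{\hat X}+\hat D=f^*(K_X+D)$ with $f_*\hat D=D$. The pair is \emph{sub-log
canonical} if no coefficient of $\hat D$ exceeds $1$. Boundaries of klt pairs are
effective. The group $\Aut(X,D)$ consists of the automorphisms $g$ with $g^*D=D$.

Let $n=\dim X$. For $k\in\Z$, a \emph{rational $k$-canonical form} is an element
of the one-dimensional $\C(X)$-vector space $(\Omega^n_{\C(X)/\C})^{\otimes k}$.
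Non-zero forms can be multiplied, inverted and pulled back along birational maps.
If $m\geq1$ and $m(K_X+D)$ is Cartier, then the non-zero elements of
\[
  V_m(X,D):=H^0\big(X,\OO_X(-m(K_X+D))\big)
\]
are the rational $(-m)$-canonical forms $s\neq 0$ for which $Z(s):=\dv(s)-mD$ is
effective. Here $Z(s)$ is the zero divisor of $s$ as a section of the line
bundle. By the definition of $\hat D$,
\begin{equation}\label{eq:pullback}
  \dv(f^*s)=m\hat D+f^*Z(s).
\end{equation}
The natural action of $\Aut(X,D)$ on $V_m(X,D)$ is by pull-back of forms. As in
\cite{Mul23}, we write $\kappa(X,-(K_X+D))^H\geq0$ if $V_m(X,D)^H\neq0$ for some
$m\geq1$.

\section{Reduction to Torus Actions}\label{sec:reduction}

\noindent
Here we show that all three results come down to finding sections invariant
under an algebraic torus $T\cong(\C^\times)^r$, where $r=0$ is allowed.
Theorem~\ref{thmC} needs only Lemma~\ref{lem:groups}. For the other two results
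we quote the following structure theorems.

\begin{theorem}[{Matsumura--Wang, \cite[Theorem 1.1]{MW21}}]\label{thm:MW}
A projective klt pair $(X,\Delta)$ with $-(K_X+\Delta)$ nef has a finite
quasi-\'etale cover $\pi\colon X'\to X$ such that, analytically,
\[
  (X',\pi^*\Delta)\cong\big(\widetilde Y\times(F,\Delta_F)\big)/\pi_1(Y).
\]
Here $Y$ is a projective klt variety with $K_Y\equiv0$ and universal cover
$\widetilde Y$, the pair $(F,\Delta_F)$ is projective, klt and rationally
connected, and $\pi_1(Y)$ acts on the second factor through a homomorphism
$\rho\colon\pi_1(Y)\to\Aut(F,\Delta_F)$.
\end{theorem}

\begin{theorem}[{Greb--Guenancia--Kebekus, \cite[Theorems B and I]{GGK19}}]
\label{thm:GGK}
A projective klt variety $Y$ with $K_Y\equiv0$ has a finite quasi-\'etale cover
$A\times W\to Y$, where $A$ is an abelian variety, $K_W\sim0$, and all
finite-dimensional representations of $\pi_1(W)$ have finite image.
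\end{theorem}

If we identify $F$ with a fibre of $X'\to Y$, then
\begin{equation}\label{eq:fibre}
  K_F+\Delta_F\sim_\Q\pi^*(K_X+\Delta)|_F,
\end{equation}
so $-(K_F+\Delta_F)$ is nef. Moreover $H^1(F,\OO_F)=0$, because $F$ is rationally
connected and has rational singularities \cite[Theorem 5.22]{KM98}. In
particular, numerically equivalent $\Q$-Cartier $\Q$-divisors on $F$ are
$\Q$-linearly equivalent.

\begin{proposition}\label{prop:reduction}
In the setting of Theorem~\ref{thm:MW} there is an algebraic torus
$T\subseteq\Aut(F,\Delta_F)$, trivial if $Y$ is a point, such that
\[
  \kappa\big(F,-(K_F+\Delta_F)\big)^T\geq0
  \quad\Longrightarrow\quad
  \kappa\big(X,-(K_X+\Delta)\big)\geq0.
\]
\end{proposition}

We first deal with the group theory. A connected commutative linear algebraic
group is the product of a torus and a unipotent group
\cite[Theorem 16.13]{Mil17}.

\begin{lemma}\label{lem:groups}
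Let $(X,D)$ be a projective pair and let $H\subseteq\Aut(X,D)$ be a linear
algebraic subgroup with $H^0=T\times U$, where $T$ is a torus and $U$ is
unipotent. If $\kappa(X,-(K_X+D))^T\geq0$, then $\kappa(X,-(K_X+D))^H\geq0$.
\end{lemma}

\begin{proof}
Suppose that $V_m(X,D)^T\neq0$. The unipotent group $U$ acts on this space, so it
fixes some $s\neq0$ in it. Then $g^*s$ depends only on the class of $g$ in the
finite group $H/H^0$, and $\prod_{g\in H/H^0}g^*s$ is a non-zero $H$-invariant
section.
\end{proof}

\begin{proof}[Proof (of Proposition~\ref{prop:reduction})]
Pull back a very ample line bundle on $X'$ to the slices $\{y\}\times F$, for
$y\in\widetilde Y$. The resulting bundles $\mathscr L_y$ on $F$ have the same
integral Chern class, so they are isomorphic, as $H^1(F,\OO_F)=0$. Since
$\rho(\gamma)^*\mathscr L_{\gamma y}\cong\mathscr L_y$ for $\gamma\in\pi_1(Y)$,
their isomorphism class is $\rho$-invariant. Embed $F\subseteq\PP^N$ by
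$|\mathscr L_y|$. Then $\rho$ takes values in the stabiliser of $(F,\Delta_F)$ in
$\PGL_{N+1}(\C)$, which is a linear algebraic group. Let $H$ be the Zariski
closure of the image of $\rho$ in it.

Take $A\times W\to Y$ as in Theorem~\ref{thm:GGK}. As for any finite surjection
of normal varieties, the image of $\pi_1(A)\times\pi_1(W)$ has finite index in
$\pi_1(Y)$, see \cite[Proposition 2.10]{Kol95}. The image of $\pi_1(W)$ in $H$ is
finite. Hence the closure of the image of $\pi_1(A)$ is a commutative subgroup of
finite index in $H$, and so $H^0=T\times U$ is commutative. This defines $T$.

Assume that $\kappa(F,-(K_F+\Delta_F))^T\geq0$. Lemma~\ref{lem:groups} gives a
non-zero $\rho$-invariant $s\in V_m(F,\Delta_F)$. As $K_{A\times W}\sim0$, the
class $K_Y$ is torsion. After replacing $s$ by a power, we may therefore choose a
nowhere vanishing section $\tau$ of $-mK_Y$ and assume $m(K_X+\Delta)$ to be
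Cartier. The product of the pull-backs of $\tau$ and $s$ to $\widetilde Y\times F$
is $\pi_1(Y)$-invariant. It descends to a non-zero section of
$-m(K_{X'}+\pi^*\Delta)=-m\pi^*(K_X+\Delta)$, which is algebraic by GAGA. The
push-forward of its zero divisor is an effective divisor linearly equivalent to
$-m(\deg\pi)(K_X+\Delta)$.
\end{proof}

\section{Torus-Invariant Sections from Logarithmic Forms}\label{sec:torus}

\noindent
This section is independent of the previous one. Its goal is the torus case of
Theorem~\ref{thmC}:

\begin{theorem}\label{thm:torus}
If $(X,D)$ is a projective sub-log canonical pair with $-(K_X+D)$ semiample and
$T\subseteq\Aut(X,D)$ is an algebraic torus, then $\kappa(X,-(K_X+D))^T\geq0$.
\end{theorem}

Fix $m\geq1$ such that $-m(K_X+D)$ is Cartier and basepoint free, and let
$s_1,\dots,s_N$ be a basis of $V_m(X,D)$ consisting of $T$-eigenvectors.

\begin{lemma}\label{lem:key}
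Let $\lambda\colon\C^\times\to T$ be a one-parameter subgroup, and write
$\lambda(t)^*s_i=t^{w_i}s_i$. Then $w_i\leq0$ for some $i$.
\end{lemma}

\begin{proof}
Let $f\colon\hat X\to X$ be a projective log resolution of $(X,D)$. It need not
be equivariant. Consider the dominant rational map
\[
  \varphi\colon X\times\C\dashrightarrow\hat X,\qquad
  (x,t)\mapsto f^{-1}\big(\lambda(t)x\big).
\]
Its source is normal and its target is projective, so it is defined in
codimension one. In particular it is defined at some point $(x_0,0)$. Put
$y:=\varphi(x_0,0)$. By basepoint freeness we can choose $i$ such that $Z(s_i)$
does not pass through $f(y)$. Let $\omega:=1/s_i$, a rational $m$-canonical form.

Choose local coordinates $z_1,\dots,z_n\in\OO_{\hat X,y}$ such that
$\hat D=\sum d_j\{z_j=0\}$ near $y$. By \eqref{eq:pullback}, the divisor of
$f^*\omega$ near $y$ is $-m\hat D$. Since all $d_j\leq1$, it follows that
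\begin{equation}\label{eq:log}
  f^*\omega=h\cdot\Big(\frac{dz_1}{z_1}\wedge\dots\wedge\frac{dz_n}{z_n}\Big)^{m}
  \qquad\text{with }h\in\OO_{\hat X,y}.
\end{equation}
The function $h\circ\varphi$ is regular at $(x_0,0)$, so it has no pole along
$X\times\{0\}$. Write $z_j\circ\varphi=t^{a_j}u_j$, where the rational function
$u_j$ has neither a zero nor a pole along $X\times\{0\}$.

Now fix a general $t\neq0$ and pull back \eqref{eq:log} by
$\varphi(\cdot,t)=f^{-1}\circ\lambda(t)$. The constants $t^{a_j}$ drop out of the
logarithmic differentials. Writing $d_X$ for the differential along $X$, we get
\begin{equation}\label{eq:limit}
  t^{-w_i}\,\omega=\lambda(t)^*\omega
  =(h\circ\varphi)\cdot
  \Big(\frac{d_Xu_1}{u_1}\wedge\dots\wedge\frac{d_Xu_n}{u_n}\Big)^{m}.
\end{equation}
At a general point $x\in X$ the form $\omega$ is regular and non-zero, and the
functions $h\circ\varphi$, $u_j$ and $1/u_j$ are regular at $(x,0)$. So the value
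of the right-hand side at $x$ has a finite limit as $t\to0$. This forces
$w_i\leq0$.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{thm:torus})]
Identify $T$ with $(\C^\times)^r$, and let $\chi_i\in\Z^r$ be the character with
$g^*s_i=\chi_i(g)s_i$ for $g\in T$. Gordan's theorem of the alternative over $\Q$
\cite[Section 7.8]{Sch86} says that one of the following holds:
\begin{itemize}
\item[(1)] some $\lambda\in\Z^r$ satisfies $\langle\chi_i,\lambda\rangle>0$ for
all $i$;
\item[(2)] $\sum k_i\chi_i=0$ for some integers $k_i\geq0$ which are not all
zero.
\end{itemize}
Lemma~\ref{lem:key} excludes (1). Hence (2) holds, and
$s_1^{k_1}\cdots s_N^{k_N}$ is a non-zero $T$-invariant element of $V_{km}(X,D)$,
where $k=\sum k_i\geq1$.
\end{proof}

We close the section with two comments on the hypotheses. They are not needed
later.

\begin{remark}
Instead of semiampleness, it suffices to have one section $0\neq s\in V_m(X,D)$
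such that $(X,D+\frac1mZ(s))$ is sub-log canonical. Indeed, take for $f$ a log
resolution of this pair. By \eqref{eq:pullback}, the form $\omega=1/s$ satisfies
\eqref{eq:log} at every point of $\hat X$. The second equality in
\eqref{eq:limit} then shows that $1/\lambda(t)^*s$ stays bounded at a general
point as $t\to0$. If all $w_i$ were positive, $\lambda(t)^*s$ would tend to zero.
So Lemma~\ref{lem:key}, and with it Theorem~\ref{thmC}, remains true.
\end{remark}

\begin{example}
Following \cite{Mul23}, take $X=\PP^1$, $D=a\cdot\{0\}$ with $a<2$, and
$\lambda(t)z=tz$. The space $V_m(X,D)$ is spanned by the sections
$z^k\partial_z^{\,m}$ with $ma\leq k\leq2m$, of weight $k-m$. In the proof of
Lemma~\ref{lem:key} we have $y=0$ and $\omega=z^{m(1-a)}(dz/z)^m$. The function
$h=z^{m(1-a)}$ is regular exactly when $a\leq1$, and this is also exactly when
an invariant section exists.
\end{example}

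\section{Proofs of the main results}

\subsection{Proof of Theorem C}

Write $H^0=T\times U$ with $T$ a torus and $U$ unipotent. Apply
Theorem~\ref{thm:torus} to $T$, and then Lemma~\ref{lem:groups}.\qed

\subsection{Proof of Theorem A}

Take $\pi\colon X'\to X$ as in Theorem~\ref{thm:MW}. We check that the hypothesis
passes from $F_0$ to $F$. A very general fibre $F_0$ of the MRC-fibration of $X$
contains every rational curve which meets it, see \cite[Chapter 5]{Deb01} and
\cite[Section 2.2]{MW21}. Choose a fibre $F$ of $X'\to Y$ whose image meets $F_0$.
As $F$ is rationally connected, $\pi(F)\subseteq F_0$. By \eqref{eq:fibre}, the
divisor $-(K_F+\Delta_F)$ is the pull-back of $-(K_{F_0}+\Delta|_{F_0})$, so it is
semiample. Theorem~\ref{thm:torus} and Proposition~\ref{prop:reduction} finish
the proof.\qed

\subsection{Proof of Corollary B}

We need one fact about surfaces. It is a consequence of the description of Cox
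rings in \cite{HS10}, but it can be seen directly.

\begin{lemma}\label{lem:surface}
Let $F$ be a rationally connected projective klt surface with a non-trivial
$\C^\times$-action. Then every nef $\Q$-divisor $L$ on $F$ is semiample.
\end{lemma}

\begin{proof}
Recall that $F$ is $\Q$-factorial \cite[Proposition 4.11]{KM98}, and that every
ample divisor has a very ample, linearised multiple \cite[Corollary 1.6]{MFK94}.
Embed $F$ equivariantly in a projective space on which $\C^\times$ acts with
weights $b_0\leq\dots\leq b_N$. An invariant irreducible curve is either one of
the finitely many curves in the fixed locus, or an orbit closure, of degree at
most $b_N-b_0$. Hence these curves lie in finitely many numerical classes
\cite[Corollary 1.19]{KM98}.

Fix $x\in F$, and let $\mathcal C_x\subseteq N^1(F)_\R$ be the convex cone spanned
by the invariant irreducible curves not passing through $x$. It is rational
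polyhedral, and therefore closed. A very ample linearised bundle has a section
which is an eigenvector and does not vanish at $x$. So $\mathcal C_x$ contains all
ample classes, and hence also the class of $L$. Thus $L$ is numerically
equivalent to an effective $\Q$-divisor avoiding $x$. As $H^1(F,\OO_F)=0$, the
equivalence is $\Q$-linear. Since $x$ was arbitrary, the stable base locus of $L$
is empty.
\end{proof}

Now let $(X,\Delta)$ be as in Corollary~\ref{corB}. Take $(F,\Delta_F)$ and $T$
from Theorem~\ref{thm:MW} and Proposition~\ref{prop:reduction}, and consider the
nef divisor $L:=-(K_F+\Delta_F)$. We must show that $\kappa(F,L)^T\geq0$.

If $F$ is a point or $\PP^1$, then $L$ is semiample. By Lemma~\ref{lem:surface},
the same holds if $\dim F=2$ and $T$ is non-trivial. In these cases
Theorem~\ref{thm:torus} applies. In the remaining cases $T$ is trivial, and any
non-zero section of a positive multiple of $L$ will do.

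If $\dim F=2$, let $\mu\colon S\to F$ be the minimal resolution. Then $S$ is
rational and $-K_S=\mu^*L+\Delta_S$ with $\Delta_S\geq0$. Let $M$ be the
pull-back of a positive Cartier multiple of $L$. As $M$ is nef, we have
$M^2\geq0$ and $-K_S\cdot M\geq0$. Also $h^2(S,M)=h^0(S,K_S-M)=0$, since $K_S$ is
not pseudoeffective. Riemann--Roch gives
\[
  h^0(S,M)\geq1+\tfrac12M\cdot(M-K_S)\geq1.
\]

If $\dim F=3$, we use \cite[Theorem A]{LMPTX23}: a nef anti-log canonical divisor
on a projective klt threefold pair is numerically equivalent to an effective
$\R$-Cartier $\R$-divisor. Once the support is fixed, these are rational linear
conditions on the coefficients, so the divisor can be taken rational. As
$H^1(F,\OO_F)=0$, it is then $\Q$-linearly equivalent to $L$.\qed

\end{document}
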